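\documentclass{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title[Sharp nodal superconvergence]{Sharp nodal superconvergence for a weak space-time discretization of parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{space-time, Petrov--Galerkin, superconvergence, best constant, order reduction, interior estimate}
\subjclass[2020]{65M15, 65M60}

\begin{document}

\begin{abstract}
We study the error at the temporal nodes of the weak space-time scheme of Larsson and Molteni, with trial functions of degree $q$ in time. The analysis rests on an exact error recursion and on the energy dissipated in one step. We prove superconvergence of order $2(q+1)$ for the fully discrete scheme, on arbitrary partitions and without a CFL condition. For symmetric problems the temporal term has the best possible constant, $(2\,(4q+5)!)^{-1/2}$, and the best possible Sobolev index. For every smooth solution of the heat equation we determine the exact temporal order in the worst case over partitions; generically it is only $q+3/2$. In the interior of the domain we obtain the full order without any compatibility condition.
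\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the accuracy, at the temporal nodes, of a Petrov--Galerkin scheme for the parabolic problem
\begin{equation}\label{eq:pde}
\dot u(t)+Au(t)=f(t),\quad t\in(0,T];\qquad u(0)=u_0.
\end{equation}
The scheme comes from the weak space-time formulation, where the time derivative is moved onto the test function. Its trial functions are discontinuous of degree $q\ge0$ in time, and its test functions are continuous of degree
\[
r:=q+1.
\]
The boundary term of the integration by parts supplies approximations $U_2^{(n)}$ of the point values $u(t_n)$.

In \cite{LM}, Larsson and Molteni prove that the scheme is quasi-optimal under a CFL condition of the kind found in \cite{Andreev}. Their main result \cite[\S5.4]{LM} concerns symmetric $A$ and the scheme without spatial discretization. With time steps $k_i\le k$ on the intervals $I_i$, and $\dot H^\sigma=D(A^{\sigma/2})$, it reads
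\begin{equation}\label{eq:LM}
\max_n\|u(t_n)-U_2^{(n)}\|\le Ck^{r}\Big[\sum_i k_i^{2r}\Big(\|u^{(r-1)}\|_{L^2(I_i;\dot H^{2r+3})}^2+\|u^{(r)}\|_{L^2(I_i;\dot H^{2r+1})}^2\Big)\Big]^{\frac12}.
\end{equation}

In \cite{Hulme,AM}, the nodal order $2r$ is proved for the continuous Galerkin method, which is the adjoint of the present scheme. In \cite{CL}, that result is made explicit in the degree for systems of ordinary differential equations, with the bound $CT^{1/2}k^{\min\{2r,s+r-1\}}r^{-s}\|A^ru\|_{H^s(0,T)}$. A survey of such methods is given in \cite{Gomez}, and the lowest order primal and weak schemes are revisited in \cite{LRS}.

In \cite{OR,LO93}, it is shown that Runge--Kutta methods converge with a reduced, fractional order unless the data satisfy unnatural boundary conditions; see \cite{DKS} for Gauss methods and stiff equations. That the classical order survives in the interior of the domain was discovered, again for Runge--Kutta methods, in \cite{LO95}.

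These works leave several questions about \eqref{eq:LM} open. The estimate does not cover the fully discrete scheme, its constant is unknown, and only half of the power of the step is local. Moreover, its right-hand side is infinite for most smooth solutions of the heat equation on a bounded domain.

Our first result, Theorem~\ref{thm:main}, is the fully discrete estimate
\begin{equation}\label{eq:intro}
\max_n\|u(t_n)-U_2^{(n)}\|\le\Big[\sum_i\frac{k_i^{4r}}{2\,(4r+1)!}\,\|u^{(r)}\|_{L^2(I_i;\dot H^{2r+1})}^2\Big]^{\frac12}+\text{spatial error}.
\end{equation}
It holds for every partition and every conforming spatial space, and the degree may change from step to step. The spatial error has the order of the Ritz projection, with absolute constants. Neither the constant nor the index $2r+1$ can be improved. With another constant, the order $2r$ persists for nonsymmetric $A$.

One would like the order $2r$ for all smooth solutions, with no boundary conditions beyond the given one. We show that this is false globally and true locally. Theorem~\ref{thm:order} gives the exact worst-case temporal order of every smooth solution of the heat equation, which is $r+\frac12$ as soon as $\partial_t^rf$ does not vanish on the boundary. Theorem~\ref{thm:interior} gives the order $2r$ in the interior, for the fully discrete scheme on arbitrary partitions, with data that near the boundary are merely square integrable in space.

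Section~\ref{sec:abstract} fixes the setting, and Section~\ref{sec:discretization} derives the error recursion. The estimate \eqref{eq:intro}, its sharpness and its nonsymmetric version are proved in Section~\ref{sec:error}. Section~\ref{sec:order} treats the order reduction and Section~\ref{sec:interior} the interior estimate.

\section{The abstract problem}\label{sec:abstract}

\subsection{The weak space-time formulation}
Let $V\hookrightarrow H\hookrightarrow V^*$ be a Gelfand triple of real separable Hilbert spaces, and write $\inner{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $H$. The operator $A$, with domain $D(A)=\{v\in V:Av\in H\}$, is defined by a bilinear form such that
\[
|a(v,w)|\le A_{\max}\|v\|_V\|w\|_V,\qquad a(v,v)\ge A_{\min}\|v\|_V^2,\qquad A_{\min}>0.
\]
Symmetry is assumed only where we say so. In that case $\dot H^\sigma=D(A^{\sigma/2})$ has the norm $\|v\|_\sigma=\|A^{\sigma/2}v\|$.

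Throughout, $u_0\in H$, $f\in L^1((0,T);H)$, and $u$ is the mild solution of \eqref{eq:pde}. For $x\in L^2((0,t);V)\cap H^1((0,t);V^*)$ it satisfies
\begin{equation}\label{eq:weak}
\int_0^t\big(-\inner{u}{\dot x}+a(u,x)\big)\dd s+\inner{u(t)}{x(t)}=\int_0^t\inner{f}{x}\dd s+\inner{u_0}{x(0)}.
\end{equation}
The scheme treats $u_1=u|_{(0,t)}$ and $u_2=u(t)$ as separate unknowns.

\subsection{The spatial spaces}
Let $V_h$ be a finite-dimensional subspace of $V$, or $V$ itself. The second choice gives the temporal semidiscretization. Let $H_h$ be the closure of $V_h$ in $H$, let $P_h$ be the orthogonal projection onto $H_h$, and let $A_h$ be the operator in $H_h$ defined by $a$ on $V_h$. The Ritz projection $R_h\colon V\to V_h$ is given by $a(v-R_hv,\phi)=0$ for $\phi\in V_h$. Thus
\begin{equation}\label{eq:ritz}
P_hv=P_h(I-R_h)v+R_hv\quad(v\in V),\qquad R_hv=A_h^{-1}P_hAv\quad(v\in D(A)).
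\end{equation}

We have $\|(\mu+kA_h)^{-1}\|\le1/\operatorname{Re}\mu$ for $\operatorname{Re}\mu>0$ and $k>0$. If $F$ is rational and bounded on $\operatorname{Re}z\ge0$, partial fractions therefore bound $\|F(kA_h)\|$ by a constant depending only on $F$. For symmetric $a$, the bound $\sup_{z\ge0}|F(z)|$ holds.

\section{Discretization}\label{sec:discretization}

\subsection{The scheme}
Let $0=t_0<\dots<t_N=T$ be any partition, and put $I_i=[t_i,t_{i+1}]$, $k_i=t_{i+1}-t_i$ and $k=\max_ik_i$. Each interval carries a degree $q_i\ge0$, and $r_i=q_i+1$. When we work on one interval we drop the index of $q_i$ and $r_i$ and write
\[
\tau=(t-t_i)/k_i,\qquad K=k_iA,\qquad K_h=k_iA_h.
\]
We denote by $\Pi$ the $L^2$-projection in time onto $\bP^q$, the polynomials of degree at most $q$.

We use the discretization of \eqref{eq:weak} in the split form of \cite[\S3]{LM}. Starting from $U_2^{(0)}=P_hu_0$, find $U_1|_{I_i}\in\bP^q\otimes V_h$ and $U_2^{(i+1)}\in H_h$ such that, for all $X\in\bP^r\otimes V_h$,
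\begin{equation}\label{eq:scheme}
\int_{I_i}\big(-\inner{U_1}{\dot X}+a(U_1,X)\big)\dd t+\inner{U_2^{(i+1)}}{X(t_{i+1})}=\int_{I_i}\inner{f}{X}\dd t+\inner{U_2^{(i)}}{X(t_i)}.
\end{equation}

\subsection{The nodal values}
Let $L$ be the Legendre polynomial of degree $r$ on $[0,1]$ with $L(1)=1$. We recall that $\int_0^1L^2\dd\tau=1/(2r+1)$ and
\[
c_j:=L^{(j)}(1)=(-1)^{r-j}L^{(j)}(0)=\max_{[0,1]}|L^{(j)}|=\frac{(r+j)!}{j!\,(r-j)!},\qquad0\le j\le r.
\]
In particular $c_0=1$, $c_1=r(r+1)$ and $c_r=2c_{r-1}=(2r)!/r!$. Define
\begin{gather*}
Q(z)=\sum_{j=0}^rc_jz^{r-j},\qquad S(z)=\frac{Q(-z)}{Q(z)},\qquad G(z)=\frac{z^r}{Q(z)},\\
Z(\tau;z)=\frac1{Q(z)}\sum_{j=0}^rz^{r-j}L^{(j)}(\tau).
\end{gather*}
These functions are classical, and $S$ is the diagonal Pad\'e approximant of $e^{-z}$; see \cite{Hulme,HW}. By telescoping,
\begin{equation}\label{eq:Z}
-\partial_\tau Z+zZ=zG(z)L,\qquad Z(1;z)=1,\qquad Z(0;z)=S(z).
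\end{equation}
On $[0,\infty)$ the function $G$ is increasing, and
\begin{equation}\label{eq:real}
|Z(\tau;z)|\le1,\qquad z^{r-j}/Q(z)\le1/c_j,\qquad z\ge0.
\end{equation}

\begin{lemma}\label{lem:scalar}
Let $\operatorname{Re}z\ge0$. The map $X\mapsto(z\Pi X-X',X(1))$ is a bijection from the complex polynomials $\bP^r$ onto $\bP^q\times\mathbb C$. Moreover, $Q(z)\neq0$ and $|S(z)|\le1$.
\end{lemma}

\begin{proof}
If $X'=z\Pi X$, then
\[
|X(1)|^2-|X(0)|^2=2\operatorname{Re}z\int_0^1|\Pi X|^2\dd\tau\ge0.
\]
Suppose that also $X(1)=0$. Then $X(0)=0$, and so $z\int_0^1X\tau^j\dd\tau=-j\int_0^1X\tau^{j-1}\dd\tau$ for $0\le j\le q$. If $z\ne0$, induction gives $\Pi X=0$. In all cases $X'=0$, so $X=0$ and the map is bijective. The numerator of $Z$ is a nonzero solution of $X'=z\Pi X$, with $X(1)=Q(z)$ and $X(0)=Q(-z)$. This gives the other two claims.
\end{proof}

\begin{lemma}\label{lem:nodal}
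Problem \eqref{eq:scheme} has a unique solution, $\|S(K_h)\|\le1$, and
\begin{equation}\label{eq:nodal}
U_2^{(i+1)}=S(K_h)U_2^{(i)}+\int_{I_i}Z(\tau;K_h)P_hf\dd t.
\end{equation}
\end{lemma}

\begin{proof}
In a polynomial basis, \eqref{eq:scheme} is a system of $r+1$ equations whose matrix is affine in $K_h$. With a number $z$ in place of $K_h$, this matrix is the transpose of the map in Lemma~\ref{lem:scalar}. Its inverse is therefore rational, without poles in $\operatorname{Re}z\ge0$. Testing with $Z$ shows that the row of the inverse which gives $U_2^{(i+1)}$ is bounded as $z\to\infty$. Testing with $\bP^q$ then shows that the rows which give $U_1$ are $O(1/z)$. We may thus substitute $z=K_h$ and obtain a solution. It is unique, because testing with $\bP^q\otimes V_h$ shows that the coefficients of any solution $U_1$ lie in $D(A_h)$.

For $\phi\in V_h$, let $X=Z(\tau;K_h^*)\phi$. By \eqref{eq:Z}, $\dot X=A_h^*\Pi X$. Hence the first integral in \eqref{eq:scheme} vanishes, which proves \eqref{eq:nodal}. Also $X(t_i)=S(K_h)^*\phi$ and
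\begin{equation}\label{eq:energy}
\|\phi\|^2-\|X(t_i)\|^2=2\int_{I_i}\inner{\dot X}{\Pi X}\dd t=2\int_{I_i}a(\Pi X,\Pi X)\dd t,
\end{equation}
so $\|S(K_h)\|\le1$.
\end{proof}

\subsection{The error recursion}
Following Wheeler \cite{Wheeler}, we write $u(t_n)-U_2^{(n)}=\rho(t_n)-\theta^n$, where $\rho=u-R_hu$ and $\theta^n=U_2^{(n)}-R_hu(t_n)$.

\begin{lemma}\label{lem:error}
Let $u\in W^{1,1}((0,T);V)\cap L^1((0,T);D(A))$, and put $g_i=\int_{I_i}L(\tau)Au\dd t$. Then $\theta^0=P_h\rho(0)$ and
\begin{equation}\label{eq:recursion}
\theta^{i+1}=S(K_h)\theta^i+G(K_h)P_hg_i+\int_{I_i}Z(\tau;K_h)P_h\dot\rho\dd t.
\end{equation}
\end{lemma}

\begin{proof}
With $w=R_hu$ we have $P_hf=\dot w+A_hw+P_h\dot\rho$ and $A_hw=P_hAu$. Integration by parts and \eqref{eq:Z} give
\[
\int_{I_i}Z(\tau;K_h)(\dot w+A_hw)\dd t=w(t_{i+1})-S(K_h)w(t_i)+G(K_h)P_hg_i.
\]
Insert this in \eqref{eq:nodal}.
\end{proof}

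We record three facts for later use. First, when $u$ has $r$ derivatives on $I_i$, Rodrigues' formula yields
\begin{equation}\label{eq:rodrigues}
g_i=\frac{k_i^r}{r!}\int_{I_i}\tau^r(1-\tau)^rAu^{(r)}\dd t.
\end{equation}
Second, if $v,Av,\dots,A^qv\in V$, repeated use of \eqref{eq:ritz}, in the manner of \cite{BBT}, gives
\begin{equation}\label{eq:expansion}
G(K_h)P_hv=\frac{K_h}{Q(K_h)}R_hK^qv+\sum_{j=0}^q\frac{K_h^{r-j}}{Q(K_h)}P_h(I-R_h)K^jv.
\end{equation}
Third, if $\|\theta^{i+1}\|\le(\|\theta^i\|^2+\alpha_i^2)^{1/2}+b_i$ with $b_i\ge0$, then
\begin{equation}\label{eq:sum}
\|\theta^n\|\le\Big[\sum_{i<n}\alpha_i^2\Big]^{\frac12}+\|\theta^0\|+\sum_{i<n}b_i.
\end{equation}
This follows by induction from $((x+y)^2+\alpha^2)^{1/2}\le(x^2+\alpha^2)^{1/2}+y$ for $x,y\ge0$.

\section{A priori error estimates}\label{sec:error}

Since $|S(\infty)|=1$, high frequencies are hardly damped. We shall nevertheless absorb the defect $G(K_h)P_hg_i$ in the dissipation of the same step.

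\subsection{Superconvergence with explicit constants}
Let $a$ be symmetric and $s\ge1$, and put
\[
\varepsilon_s=\sup_{0\neq v\in\dot H^s}\frac{\|v-R_hv\|}{\|v\|_s}.
\]
If $V_h=V$, then $\varepsilon_s=0$. For Lagrange elements of degree $p\ge s-1$ we have $\varepsilon_s\le Ch^s$ under the usual assumptions of elliptic regularity \cite{Thomee}.

\begin{lemma}\label{lem:step}
Let $M(z)^2=\min\{z^{2r-1}/(2c_r^2),\,z/(4c_1)\}$. For $x\in H_h$ and $g\in\dot H^s$,
\[
\|S(K_h)x+G(K_h)P_hg\|\le\big(\|x\|^2+\|M(K)g\|^2\big)^{\frac12}+3\varepsilon_s\|g\|_s.
\]
\end{lemma}

\begin{proof}
The polynomial
\[
\Theta(z):=Q(z)^2-Q(-z)^2=(1-S(z)^2)Q(z)^2
\]
is four times the product of the even and odd parts of $Q$. Its coefficients are thus nonnegative, its lowest term is $2c_r^2z$, and its highest term is $4c_1z^{2r-1}$. Suppose that $r\ge2$, so that these terms are distinct. Then
\[
S(z)^2+\frac{2c_r^2z}{Q(z)^2}+\frac{4c_1z^{2r-1}}{Q(z)^2}\le1,\qquad z\ge0.
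\]
The spectral theorem and the Cauchy--Schwarz inequality give, for $v,w\in V_h$,
\begin{equation}\label{eq:row}
\Big\|S(K_h)x+\frac{K_h}{Q(K_h)}v+\frac{K_h^r}{Q(K_h)}w\Big\|^2\le\|x\|^2+\frac{k_i\,a(v,v)}{2c_r^2}+\frac{k_i\,a(w,w)}{4c_1}.
\end{equation}

The two expressions in the definition of $M$ agree at $z=\zeta$, where
\begin{equation}\label{eq:zeta}
\zeta^{r-1}=c_{r-1}\Big(\frac2{c_1}\Big)^{\frac12}=\sqrt{2r(r+1)}\prod_{l=r+2}^{2r-1}l,\qquad\text{so that}\quad r\le\zeta\le2r.
\end{equation}
Split $g=g'+g''$ with $g'=\mathbf 1_{[0,\zeta]}(K)g$. We apply \eqref{eq:expansion} to $g'$ and the first identity in \eqref{eq:ritz} to $g''$, and obtain
\begin{gather*}
G(K_h)P_hg=\frac{K_h}{Q(K_h)}R_hK^qg'+\frac{K_h^r}{Q(K_h)}R_hg''+b,\\
b=G(K_h)P_h(I-R_h)g+\sum_{j=1}^q\frac{K_h^{r-j}}{Q(K_h)}P_h(I-R_h)K^jg'.
\end{gather*}
Take $v=R_hK^qg'$ and $w=R_hg''$ in \eqref{eq:row}. As $R_h$ is $a$-orthogonal, the right-hand side is at most
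\[
\|x\|^2+\frac{\|K^{r-1/2}g'\|^2}{2c_r^2}+\frac{\|K^{1/2}g''\|^2}{4c_1}=\|x\|^2+\|M(K)g\|^2.
\]

By \eqref{eq:real}, $\|b\|\le\varepsilon_s\|g\|_s\big(1+\sum_{j=1}^q\zeta^j/c_j\big)$. The ratio $c_{j+1}/c_j=(r^2+r-j^2-j)/(j+1)$ decreases, so $\log(\zeta^j/c_j)$ is convex in $j$. By \eqref{eq:zeta}, $\zeta^j/c_j\le2/(r+1)$ for $j=1$ and $j=q$, and hence for all $j$ in between. Thus $\|b\|\le3\varepsilon_s\|g\|_s$.

If $r=1$, then $\Theta(z)=8z$ and $M(z)^2=z/8$. Now \eqref{eq:row} holds with $w=0$, and the argument applies with $g'=g$.
\end{proof}

\begin{theorem}[Fully discrete superconvergence]\label{thm:main}
Let $a$ be symmetric, $s\ge1$, and $u\in W^{1,1}((0,T);\dot H^s)\cap L^1((0,T);\dot H^{s+2})$. For every $V_h$, every partition, all degrees $q_i=r_i-1$ and all $n$,
\begin{equation}\label{eq:main}
\|u(t_n)-U_2^{(n)}\|\le\Big[\sum_{i<n}\alpha_i^2\Big]^{\frac12}+\varepsilon_s\Big(2\|u_0\|_s+\int_0^{t_n}\big(2\|\dot u\|_s+3\|u\|_{s+2}\big)\dd t\Big).
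\end{equation}
Here one may take, separately on each interval, either
\begin{equation}\label{eq:alpha1}
\alpha_i^2=\frac{k_i^{4r_i}}{2\,(4r_i+1)!}\,\|u^{(r_i)}\|_{L^2(I_i;\dot H^{2r_i+1})}^2
\end{equation}
or, with any $\sigma\in[3,2r_i+1]$,
\begin{equation}\label{eq:alpha2}
\alpha_i^2=\frac{k_i^{\sigma-1}}{8\,r_i^{\sigma}}\inf_{Y\in\bP^{q_i}\otimes\dot H^3}\|u-Y\|_{L^2(I_i;\dot H^\sigma)}^2.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:recursion}, \eqref{eq:real} and Lemma~\ref{lem:step}, we may apply \eqref{eq:sum} with $\alpha_i=\|M(K)g_i\|$ and $b_i=\varepsilon_s\int_{I_i}(\|\dot u\|_s+3\|u\|_{s+2})\dd t$. Moreover,
\[
\|\theta^0\|+\|\rho(t_n)\|\le\varepsilon_s\Big(2\|u_0\|_s+\int_0^{t_n}\|\dot u\|_s\dd t\Big).
\]
It remains to bound $\|M(K)g_i\|^2$ by \eqref{eq:alpha1} and by \eqref{eq:alpha2}.

Since $\int_0^1\tau^{2r}(1-\tau)^{2r}\dd\tau=((2r)!)^2/(4r+1)!$, formula \eqref{eq:rodrigues} gives
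\begin{equation}\label{eq:CS}
\|M(K)g_i\|^2\le\frac{k_i^{2r-1}}{2c_r^2}\|g_i\|_{2r-1}^2\le\frac{k_i^{2r-1}}{2c_r^2}\cdot\frac{c_r^2k_i^{2r+1}}{(4r+1)!}\|u^{(r)}\|_{L^2(I_i;\dot H^{2r+1})}^2,
\end{equation}
which is \eqref{eq:alpha1}. For $r\ge2$ we have, by \eqref{eq:zeta},
\[
M(z)^2=\frac z{4c_1}\min\{(z/\zeta)^{2r-2},1\}\le\frac z{4c_1}\Big(\frac zr\Big)^{\sigma-3}.
\]
For $r=1$, where $\sigma=3$, this bound for $M^2$ is an equality. Since $L$ is orthogonal to $\bP^q$, we also have $\|g_i\|_{\sigma-2}^2\le\frac{k_i}{2r+1}\|u-Y\|_{L^2(I_i;\dot H^\sigma)}^2$. Now \eqref{eq:alpha2} follows from $4c_1(2r+1)\ge8r^3$.
\end{proof}

\begin{remark}
The semidiscrete theory of \cite{LM} assumes $f\in L^2((0,T);\dot H^1)$. Together with the smoothness of $u$ required in \eqref{eq:LM}, this gives $\dot u\in L^2((0,T);V)$ and $Au=f-\dot u\in L^2((0,T);V)$. Theorem~\ref{thm:main} with $s=1$ and $V_h=V$ therefore contains \eqref{eq:LM}, and shows that the term with $u^{(r-1)}$ is superfluous.
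\end{remark}

\subsection{Sharpness}

\begin{theorem}\label{thm:sharp}
Let $a$ be symmetric, $V_h=V$, and $r_i=r$ for all $i$. Suppose that $A$ has arbitrarily large eigenvalues.
\begin{enumerate}
\item With $\alpha_i$ from \eqref{eq:alpha1}, the supremum over $u$ of $\|u(T)-U_2^{(N)}\|^2/\sum_i\alpha_i^2$ tends to $1$ along every sequence of partitions with $k\to0$.
\item If $\sigma<2r+1$, no bound $\|u(T)-U_2^{(N)}\|\le Ck^{2r}\|u^{(r)}\|_{L^2((0,T);\dot H^\sigma)}$ holds, even on uniform partitions.
\item For no $\sigma$ can the power of $k_i$ in \eqref{eq:alpha2} be increased.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A\varphi=\lambda\varphi$, $\|\varphi\|=1$ and $u=y(t)\varphi$. Put $z_i=k_i\lambda$, $B_i=\prod_{j=i+1}^{N-1}S(z_j)$ and $g_i=\gamma_i\varphi$. By \eqref{eq:recursion}, the error at $T$ has the norm $|\sum_iB_iG(z_i)\gamma_i|$.

Let $y^{(r)}$ be a multiple of $\tau^r(1-\tau)^r$ on each $I_i$. The numbers $\gamma_i$ can then be chosen freely, and the second inequality in \eqref{eq:CS} is an equality, so $\alpha_i^2=z_i^{2r-1}\gamma_i^2/(2c_r^2)$. The maximum of the quotient in (1) over the $\gamma_i$ is
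\[
\sum_iB_i^2\frac{2c_r^2z_i}{Q(z_i)^2}=\sum_iB_i^2\big(1-S(z_i)^2\big)\frac{2c_r^2z_i}{\Theta(z_i)}.
\]
As $k\to0$, the last factor tends to $1$ uniformly in $i$. Without this factor the sum telescopes to $1-\prod_iS(z_i)^2$, which tends to $1-e^{-2\lambda T}$. Since $\lambda$ is arbitrarily large and the quotient is at most $1$ by Theorem~\ref{thm:main}, this proves (1). It also proves (2), because $\|\varphi\|_{2r+1}/\|\varphi\|_\sigma\to\infty$ as $\lambda\to\infty$.

For (3), take a uniform partition with $1\le k\lambda\le2$. Let $y=\tau^r$ on the last interval and $y=0$ before it. The error is bounded below by a positive constant depending only on $r$, while $\|u\|_{L^2((0,T);\dot H^\sigma)}^2\le2^\sigma k^{1-\sigma}$.
\end{proof}

\subsection{Nonsymmetric forms}
From now on the degree is the same on all intervals. In the absence of symmetry, the identity \eqref{eq:energy} takes the place of the spectral theorem.

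\begin{theorem}\label{thm:nonsym}
Let $u$ be as in Lemma~\ref{lem:error}, with $A^ju^{(r)}\in L^2((0,T);V)$ for $0\le j\le r$. Then, for every $V_h$ and every partition,
\begin{multline*}
\|u(t_n)-U_2^{(n)}\|\le C\Big[\sum_{i<n}k_i^{4r}\|A^ru^{(r)}\|_{L^2(I_i;V)}^2\Big]^{\frac12}+2\|\rho(0)\|\\
+C\int_0^{t_n}\Big(\|\dot\rho\|+\sum_{j=1}^rk^{q+j}\|(I-R_h)A^ju^{(r)}\|\Big)\dd t,
\end{multline*}
where $C$ depends only on $r$, $A_{\min}$ and $A_{\max}$.
\end{theorem}

\begin{proof}
Let $\phi\in V_h$, $X=Z(\tau;K_h^*)\phi$ and $\psi=Q(K_h^*)^{-1}\phi$. Then $\Pi X=\sum_{j=1}^rL^{(j)}(\tau)(K_h^*)^{r-j}\psi$. The polynomials $L',\dots,L^{(r)}$ form a basis of $\bP^q$, and $\psi$ is the coefficient of $L^{(r)}$. By \eqref{eq:energy},
\[
k_i\|\psi\|_V^2\le C\int_{I_i}\|\Pi X\|_V^2\dd t\le C\big(\|\phi\|^2-\|X(t_i)\|^2\big).
\]
For $x\in H_h$ and $v\in V$, the Cauchy--Schwarz inequality now gives
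\[
\Big\langle S(K_h)x+\frac{K_h}{Q(K_h)}R_hv,\phi\Big\rangle=\inner{x}{X(t_i)}+k_i\,a(v,\psi)\le\big(\|x\|^2+Ck_i\|v\|_V^2\big)^{\frac12}\|\phi\|.
\]
We expand $G(K_h)P_hg_i$ in \eqref{eq:recursion} by \eqref{eq:expansion}, and take $x=\theta^i$ and $v=K^qg_i$. This shows that \eqref{eq:sum} holds with
\[
\alpha_i^2=Ck_i\|K^qg_i\|_V^2,\qquad b_i=C\int_{I_i}\|\dot\rho\|\dd t+C\sum_{j=0}^q\|(I-R_h)K^jg_i\|.
\]
The claim follows from \eqref{eq:rodrigues} and $\|\rho(t_n)\|\le\|\rho(0)\|+\int_0^{t_n}\|\dot\rho\|\dd t$.
\end{proof}

\section{Temporal semidiscretization of the heat equation}\label{sec:order}

In this section $a$ is symmetric and $V_h=V$. For a fixed solution $u$, let $\cE(k)$ be the supremum of $\max_n\|u(t_n)-U_2^{(n)}\|$ over all partitions whose steps are at most $k$.

\subsection{A two-sided estimate}
The size of $\cE(k)$ is governed by the weight
\[
\omega_{k,\delta}(\lambda)=G(k\lambda)\min\{(1+k\lambda)^2,\delta\lambda\}.
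\]

\begin{lemma}\label{lem:twosided}
Let $u\in W^{r+1,1}((0,T);\dot H^2)$. There are $c,C>0$, depending only on $r$, such that
\begin{equation}\label{eq:upper}
\cE(k)\le Ck^r\Big(\|\omega_{k,T}(A)u^{(r)}(0)\|+\int_0^T\|\omega_{k,T}(A)u^{(r+1)}\|\dd t\Big)
\end{equation}
and, whenever $[t_*,t_*+\delta]\subset[0,T]$ and $k\le\delta/2$,
\begin{equation}\label{eq:lower}
\cE(k)\ge k^r\Big(c\,\|\omega_{k,\delta}(A)u^{(r)}(t_*)\|-C\int_{t_*}^{t_*+\delta}\|\omega_{k,\delta}(A)u^{(r+1)}\|\dd t\Big).
\end{equation}
\end{lemma}

\begin{proof}
Consider nodes $t_l=t_*<t_n\le t_*+\delta$. For $l\le i<n$, put
\[
z=k\lambda,\qquad z_i=k_i\lambda,\qquad B_i=\prod_{j=i+1}^{n-1}S(z_j),\qquad F_i(\lambda)=k_i^rB_iz_iG(z_i).
\]
Insert $u^{(r)}(t)=u^{(r)}(t_*)+\int_{t_*}^tu^{(r+1)}\dd s$ in \eqref{eq:rodrigues}. With $\beta=r!/(2r+1)!$ and certain functions $0\le\beta_i(t)\le\beta$, the recursion \eqref{eq:recursion} becomes
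\begin{equation}\label{eq:frozen}
\theta^n=\prod_{i=l}^{n-1}S(k_iA)\,\theta^l+\beta\sum_iF_i(A)u^{(r)}(t_*)+\int_{t_*}^{t_n}\sum_i\beta_i(t)F_i(A)u^{(r+1)}(t)\dd t.
\end{equation}
The extreme terms of $\Theta$ show that $1-|S(z)|\ge\Theta(z)/(2Q(z)^2)\ge cz(1+z)^{-2}$. Therefore, by telescoping,
\[
\sum_i|B_i|z_i\le C(1+z)^2\sum_i|B_i|\big(1-|S(z_i)|\big)\le C(1+z)^2.
\]
The same sum is at most $\delta\lambda$, and $G$ is increasing. Hence $\sum_i|F_i|\le Ck^r\omega_{k,\delta}$. With $t_*=0$ and $\delta=T$, this proves \eqref{eq:upper}.

For \eqref{eq:lower}, let $t_*$ be followed by $J=\lfloor2\delta/(3k)\rfloor\ge\delta/(3k)$ pairs of steps $k/2,k$, ending at $t_n$. With $S_2=S(z)S(z/2)$,
\[
\sum_iF_i=k^rz\Big(G(z)+2^{-r-1}S(z)G(z/2)\Big)\frac{1-S_2^J}{1-S_2}.
\]
The bracket is at least $\frac34G(z)$. The rational function $S_2$ equals $1$ at $z=0$ and at $z=\infty$, and $|S_2|<1$ in between. Thus $\inf S_2>-1$ and $1-S_2\le Cz(1+z)^{-2}$. Where $S_2<0$ we have $1-S_2^J\ge c$, and elsewhere $1-S_2^J\ge1-e^{-J(1-S_2)}$. In both cases
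\[
\frac{1-S_2^J}{1-S_2}\ge c\min\Big\{J,\frac{(1+z)^2}z\Big\},\qquad\text{so}\qquad\sum_iF_i\ge ck^r\omega_{k,\delta}.
\]
Finally, partition $[0,t_*]$ with steps at most $k'$. Then $\|\theta^l\|\le\sum_{i<l}\|g_i\|\to0$ as $k'\to0$, by \eqref{eq:rodrigues}. Now \eqref{eq:lower} follows from \eqref{eq:frozen}.
\end{proof}

\subsection{The exact order for smooth solutions}
Let $\Omega\subset\mathbb R^d$ be a bounded domain with smooth boundary, and let $H=L^2(\Omega)$, $V=H_0^1(\Omega)$ and $A=-\Delta$. We need a quantitative form of the familiar fact that a nonzero trace limits a function to half a derivative in the scale $\dot H^\sigma$.

\begin{lemma}\label{lem:trace}
For $v\in C^1(\overline\Omega)$ and $\mu>0$,
\begin{equation}\label{eq:trace}
\|\min\{1,(A/\mu)^{\frac12}\}v\|\le C\mu^{-\frac14}\|v\|_{C^1(\overline\Omega)}.
\end{equation}
If $v$ does not vanish identically on $\partial\Omega$, there are $c>0$ and $\Lambda>1$ such that $\|\mathbf 1_{(\mu,\Lambda\mu]}(A)v\|\ge c\mu^{-1/4}$ for all large $\mu$.
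\end{lemma}

\begin{proof}
We may assume $\mu\ge1$. Let $w=\min\{1,\mu^{1/2}\operatorname{dist}(\cdot,\partial\Omega)\}\,v\in V$. The left-hand side of \eqref{eq:trace} is at most $\|v-w\|+\mu^{-1/2}\|\nabla w\|$. Both terms obey the stated bound, since the boundary strip $\Omega_\epsilon$ of width $\epsilon$ has measure $O(\epsilon)$.

Let $v_\mu=\mathbf 1_{(0,\mu]}(A)v$, so that $\|\nabla v_\mu\|\le C\mu^{1/4}$ by \eqref{eq:trace}. For small $\epsilon$, the nonzero trace of $v$ and Poincar\'e's inequality in the strip give
\[
c\,\epsilon^{\frac12}\le\|v\|_{L^2(\Omega_\epsilon)}\le\|v-v_\mu\|+C\epsilon\|\nabla v_\mu\|\le\|v-v_\mu\|+C\epsilon\mu^{\frac14}.
\]
Taking for $\epsilon$ a small multiple of $\mu^{-1/2}$, we get $\|v-v_\mu\|\ge c\mu^{-1/4}$. By \eqref{eq:trace}, $\|v-v_{\Lambda\mu}\|\le C(\Lambda\mu)^{-1/4}$, so it suffices to take $\Lambda$ large.
\end{proof}

\begin{theorem}[Exact order]\label{thm:order}
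Let $u\in C^\infty(\overline\Omega\times[0,T])$ solve \eqref{eq:pde}, with $\partial_t^ru\not\equiv0$. Let $m\in\{1,2,\dots,\infty\}$ be the least $j$ for which $\Delta^j\partial_t^ru$ does not vanish identically on $\partial\Omega\times[0,T]$. There are $c,C>0$ such that $ck^\nu\le\cE(k)\le Ck^\nu$ for all small $k$, where
\[
\nu=\begin{cases}r+\frac12,&m=1,\\[1pt] r+m+\frac14,&2\le m<r,\\[1pt] 2r,&m\ge\max\{r,2\}.\end{cases}
\]
\end{theorem}

\begin{proof}
The boundary conditions can be differentiated in time, so $u^{(r)}$ and $u^{(r+1)}$ belong to $C([0,T];\dot H^{2j})$ for all finite $j\le m$. We write $z=k\lambda$ and use that $G(z)$ is comparable to $\min\{1,z^r\}$.

In the first two cases put $v=A^mu^{(r)}$ and $W(\lambda)=\lambda^{-m}\omega_{k,\delta}(\lambda)$, where $k\le\delta\le T$. Choose $t_*<T$ such that $v(t_*)$ has a nonzero trace, and let $\Lambda$ be given by Lemma~\ref{lem:trace} for $v(t_*)$. The constants below do not depend on $k$ or $\delta$.

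If $m=1$, let $\mu=\delta/k^2$ and $\kappa=\delta\mu^{-1/4}=\delta^{3/4}k^{1/2}$. For $z\le1$ we have $W\le Ck$, and $k\le\kappa$ for small $k$. For $z\ge1$, which includes $\lambda\ge\mu$, the function $W$ is comparable to $\delta\min\{1,\lambda/\mu\}$.

If $2\le m<r$, let $\mu=1/k$ and $\kappa=k^m\mu^{-1/4}=k^{m+1/4}$. Then
\[
W\le k^mz^{-m}G(z)(1+z)^2\le Ck^m\min\{1,\lambda/\mu\},
\]
and $W\ge ck^m$ on $(\mu,\Lambda\mu]$, because $\delta\lambda\ge1$ there.

In both cases Lemma~\ref{lem:trace} shows, for $k$ small in terms of $\delta$, that
\[
\sup_t\big(\|W(A)v(t)\|+\|W(A)\dot v(t)\|\big)\le C\kappa,\qquad\|W(A)v(t_*)\|\ge c\kappa.
\]
The upper bound follows from \eqref{eq:upper}, with $\delta=T$. From \eqref{eq:lower} we get $\cE(k)\ge(c-C\delta)k^r\kappa$, and we fix $\delta$ small.

In the third case, $\omega_{k,T}\le C(z^r+z^{\max\{r,2\}})$, so \eqref{eq:upper} gives $\cE(k)\le Ck^{2r}$. For the converse choose a normalized eigenfunction $\varphi$, with eigenvalue $\lambda$, and $t_*<T$ such that $y=\inner{u}{\varphi}$ satisfies $y^{(r)}(t_*)\ne0$. The error for $y\varphi$ is a component of the error for $u$, so \eqref{eq:lower} yields
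\[
\cE(k)\ge k^r\omega_{k,\delta}(\lambda)\big(c|y^{(r)}(t_*)|-C\delta\max|y^{(r+1)}|\big).
\]
For fixed small $\delta$, this is at least a positive multiple of $k^{2r}$.
\end{proof}

\begin{remark}
On the boundary $f=-\Delta u$, so $m=1$ exactly when $\partial_t^rf$ does not vanish identically there. No extreme partitions are needed to see the reduction. For $u=t^rx(1-x)$ on $\Omega=(0,1)$ we may take $t_*=0$ and $\delta=T$, and the alternating steps $k/2,k$ produce an error of order $k^{r+1/2}$. In particular, the scheme with $q=0$ can be of order $3/2$ for a polynomial solution.
\end{remark}

\section{Interior error estimates}\label{sec:interior}

Let $\Omega\subset\mathbb R^d$ be bounded and open, $H=L^2(\Omega)$ and $V=H_0^1(\Omega)$. We consider a coercive form
\[
a(v,w)=\int_\Omega\big(\mathsf a\nabla v\cdot\nabla w+(\mathsf b\cdot\nabla v)w+\mathsf c\,vw\big)\dd x
\]
with coefficients in $L^\infty(\Omega)$. We allow two choices of $V_h$. In the first, $\Omega$ is a polyhedron and $V_h\subset V$ is the Lagrange space of degree $p\ge1$ on a conforming, shape-regular simplicial mesh. The diameters of the elements range from $h_{\min}$ to $h$, and we put
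\[
\ell_h=1+\log\frac h{h_{\min}},\qquad\eta_h=\sup_{0\ne v\in V\cap H^{p+1}(\Omega)}\frac{\|v-R_hv\|}{\|v\|_{H^{p+1}(\Omega)}}.
\]
In the second, $V_h=V$. We then put $p=1$ and $h=\eta_h=0$, and omit all terms containing $\ell_h$.

Let $u_h$ solve $\dot u_h+A_hu_h=P_hf$, $u_h(0)=P_hu_0$. Constants may depend on $\Omega$, $a$, $r$, $p$ and the shape regularity, but not otherwise on the mesh or the partition.

\subsection{Decay of the resolvent}
We complexify the spaces. The numbers $a(v,v)$ lie in a sector $|\arg\lambda|\le\vartheta_0<\pi/2$. Fix $\vartheta\in(\vartheta_0,\pi/2)$, and let $\Gamma$ be the positively oriented boundary of $\{|\arg\lambda|\le\vartheta,\ |\lambda|\le\Lambda_h\}$. Here $\Lambda_h=\infty$ if $V_h=V$. Otherwise $\Lambda_h=C_0h_{\min}^{-2}$, where $C_0\ge1$ is chosen by the inverse inequality so that $|a(v,v)|\le\frac12\Lambda_h\|v\|^2$ on $V_h$. Then
\begin{equation}\label{eq:sector}
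\big|\lambda\|v\|^2-a(v,v)\big|\ge c\big(|\lambda|\|v\|^2+\|v\|_V^2\big),\qquad\lambda\in\Gamma,\ v\in V_h.
\end{equation}
The next lemma uses the exponential weights of Combes and Thomas \cite{CT}.

\begin{lemma}\label{lem:decay}
Let $\Omega_0\subset\Omega$ be open, and let $g\in H$ vanish within distance $\delta$ of $\Omega_0$. For $\lambda\in\Gamma\setminus\{0\}$,
\[
\|(\lambda-A_h)^{-1}P_hg\|_{L^2(\Omega_0)}\le C|\lambda|^{-1}e^{-c\delta\min\{|\lambda|^{1/2},\,1/h\}}\|g\|.
\]
\end{lemma}

\begin{proof}
Let $\gamma=\kappa\min\{|\lambda|^{1/2},1/h\}$, with $\kappa\in(0,1)$ to be chosen, and let
\[
\psi=\gamma\max\{\delta-\operatorname{dist}(\cdot,\Omega_0),0\}.
\]
With $\mathcal I_h$ the nodal interpolant, put $y=(\lambda-A_h)^{-1}P_hg$, $v=\mathcal I_h(e^\psi y)$ and $w=\mathcal I_h(e^\psi v)$. On an element $\sT$, let $\psi_\sT$ be one value of $\psi$. There,
\[
y=e^{-\psi_\sT}(v+v_-),\qquad w=e^{\psi_\sT}(v+v_+),\qquad v_\pm=\mathcal I_h\big((e^{\pm(\psi-\psi_\sT)}-1)v\big).
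\]
Since $|\psi-\psi_\sT|\le\gamma\operatorname{diam}\sT\le1$, scaling and equivalence of norms give
\[
\|v_\pm\|_{L^2(\sT)}\le C\gamma h\|v\|_{L^2(\sT)},\qquad\|v_\pm\|_{H^1(\sT)}\le C\gamma\|v\|_{L^2(\sT)}.
\]
In the identity $\inner gw=\lambda\inner yw-a(y,w)$, the factors $e^{\pm\psi_\sT}$ cancel on each element. Hence $\inner gw$ differs from $\lambda\|v\|^2-a(v,v)$ by at most
\[
C\big(\gamma h|\lambda|\|v\|^2+\gamma\|v\|\|v\|_V+\gamma^2\|v\|^2\big)\le C\kappa\big(|\lambda|\|v\|^2+\|v\|_V^2\big).
\]
For small $\kappa$, \eqref{eq:sector} yields $|\lambda|\|v\|^2\le C|\inner gw|$.

On the elements where $g$ does not vanish we have $\psi_\sT\le1$, so $|\inner gw|\le C\|g\|\|v\|$. On the elements which meet $\Omega_0$ we have $\psi_\sT\ge\gamma\delta-1$, so $\|y\|_{L^2(\Omega_0)}\le Ce^{-\gamma\delta}\|v\|$. This proves the claim. If $V_h=V$, take $v=e^\psi y$ and $w=e^\psi v$; the same bounds then follow from the product rule.
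\end{proof}

\subsection{The influence of distant data}

\begin{lemma}\label{lem:far}
Let $u_0\in H$ and $f\in W^{q,1}((0,T);H)$ vanish within distance $\delta$ of $\Omega_0$. Then, for every partition and all $n$,
\begin{multline*}
\|u_h(t_n)-U_2^{(n)}\|_{L^2(\Omega_0)}\\
\le C\Big(\Big(\frac k{\delta^2}\Big)^{2r}+\ell_he^{-c\delta/h}\Big)\Big(\|u_0\|+\sum_{j=0}^q\delta^{2j}\|f^{(j)}\|_{L^1((0,T);H)}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
For $t\in I_i$ and $i<n$, define
\[
F(t;\lambda)=e^{-(t_n-t)\lambda}-Z(\tau;k_i\lambda)\prod_{j=i+1}^{n-1}S(k_j\lambda),
\]
and let $E(\lambda)=F(0;\lambda)u_0+\int_0^{t_n}F(t;\lambda)f(t)\dd t$. By Lemma~\ref{lem:scalar}, $F$ is holomorphic near $\operatorname{Re}\lambda\ge0$, and on that half-plane it is bounded by a constant depending only on $r$. If $V_h$ is finite-dimensional, \eqref{eq:nodal} and Cauchy's formula give
\begin{equation}\label{eq:cauchy}
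u_h(t_n)-U_2^{(n)}=\frac1{2\pi\mathrm i}\int_\Gamma(\lambda-A_h)^{-1}P_hE(\lambda)\dd\lambda.
\end{equation}
If $V_h=V$, the formula holds with $(1+\epsilon A)^{-1}$ applied on the left and a factor $(1+\epsilon\lambda)^{-1}$ in the integrand. This factor has modulus at most $1$, and we let $\epsilon\to0$ at the end.

The function $E(\lambda)\in H$ vanishes within distance $\delta$ of $\Omega_0$, and
\begin{equation}\label{eq:E1}
\|E(\lambda)\|\le C\big(\|u_0\|+\|f\|_{L^1((0,T);H)}\big).
\end{equation}
It is also the nodal error of the scheme applied to $\dot y+\lambda y=f$, $y(0)=u_0$. The computation of Lemma~\ref{lem:error} is valid with $\lambda$ in place of $A$. Together with \eqref{eq:rodrigues}, $|S|\le1$ and $|G(z)|\le C|z|^r$, it gives $\|E(\lambda)\|\le Ck^{2r}|\lambda|^{r+1}\int_0^T\|y^{(r)}\|\dd t$. Here
\begin{equation}\label{eq:derivative}
y^{(r)}=(-\lambda)^ry+\sum_{j=0}^q(-\lambda)^{q-j}f^{(j)},
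\end{equation}
and $\operatorname{Re}\lambda\int_0^T\|y\|\dd t\le\|u_0\|+\|f\|_{L^1((0,T);H)}$. Since $\operatorname{Re}\lambda\ge|\lambda|\cos\vartheta$ on $\Gamma$, we obtain
\begin{equation}\label{eq:E2}
\|E(\lambda)\|\le Ck^{2r}\Big(|\lambda|^{2r}\|u_0\|+\sum_{j=0}^q|\lambda|^{2r-j}\|f^{(j)}\|_{L^1((0,T);H)}\Big).
\end{equation}

We now apply Lemma~\ref{lem:decay} in \eqref{eq:cauchy}. Where $|\lambda|<h^{-2}$, we use \eqref{eq:E2} and
\[
\int_0^\infty\mu^{2r-j}e^{-c\delta\sqrt\mu}\,\frac{\mathrm d\mu}\mu=C\delta^{2j-4r}.
\]
On the rest of $\Gamma$ we use \eqref{eq:E1}; the integral of $|\mathrm d\lambda|/|\lambda|$ over that part is at most $C\ell_h$.
\end{proof}

\subsection{Superconvergence without compatibility conditions}

\begin{theorem}[Interior superconvergence]\label{thm:interior}
Let $\Omega_0\Subset\Omega_1\subset\Omega$ be open, and let the coefficients of $a$ be smooth in $\Omega_1$. Let
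\[
\cD=\{v\in L^2(\Omega):v|_{\Omega_1}\in H^{4r+p+1}(\Omega_1)\},
\]
with its natural norm. If $u_0\in\cD$ and $f\in W^{q,1}((0,T);\cD)$, then, for every partition,
\begin{multline*}
\max_n\|u_h(t_n)-U_2^{(n)}\|_{L^2(\Omega_0)}\\
\le C\big(k^{2r}+\eta_h+\ell_he^{-c/h}\big)\big(\|u_0\|_\cD+\|f\|_{W^{q,1}((0,T);\cD)}\big).
\end{multline*}
The constants also depend on $\Omega_0$, $\Omega_1$ and $T$.
\end{theorem}

\begin{proof}
Normalize the norm of the data to $1$, and choose $\chi\in C_0^\infty(\Omega_1)$ with $\chi=1$ near $\overline{\Omega}_0$. Lemma~\ref{lem:far} covers the data $(1-\chi)u_0$ and $(1-\chi)f$. By linearity, it remains to treat $\chi u_0$ and $\chi f$.

Let $v\in\cD$. Since $\chi v$ has compact support in $\Omega_1$, we have $A^j(\chi v)\in V\cap H^{p+1}(\Omega)$ for $j\le2r$, and $A^{2r+1}(\chi v)\in H$. Put $J_hv=A_h^{-2r-1}P_hA^{2r+1}(\chi v)$. By \eqref{eq:ritz} and $\|A_h^{-1}\|\le C$,
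\[
\|P_h(\chi v)-J_hv\|=\Big\|\sum_{j=0}^{2r}A_h^{-j}P_h(I-R_h)A^j(\chi v)\Big\|\le C\eta_h\|v\|_\cD.
\]
We replace the data by $J_hu_0$ and $J_hf$. By Lemma~\ref{lem:nodal} and $\|e^{-tA_h}\|\le1$, this changes $u_h(t_n)$ and $U_2^{(n)}$ by at most $C\eta_h$.

Let $\tilde u$ and $\tilde U$ be the solutions for the new data. We apply Lemma~\ref{lem:error} and \eqref{eq:rodrigues} with $V_h$ and $A_h$ in place of $V$ and $A$, so that $\rho=0$. Since $\|Q(K_h)^{-1}\|\le C$,
\[
\|\tilde u(t_n)-\tilde U_2^{(n)}\|\le Ck^{2r}\int_0^T\|A_h^{r+1}\tilde u^{(r)}\|\dd t.
\]
As in \eqref{eq:derivative}, the integrand is at most $\|A_h^{2r+1}\tilde u\|+\sum_{j\le q}\|A_h^{2r-j}J_hf^{(j)}\|$. The sum has a bounded integral by the definition of $J_h$. The first term is bounded as well, because $A_h^{2r+1}\tilde u$ is the solution with the data $P_hA^{2r+1}(\chi u_0)$ and $P_hA^{2r+1}(\chi f)$.
\end{proof}

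\begin{remark}
For $V_h=V$ we have $u_h=u$, so the interior error is $O(k^{2r})$ on any bounded open set, even if $u_0$ violates the boundary condition. For finite elements, let $A=-\Delta$ on a convex polyhedron, so that $\eta_h\le Ch^{p+1}$, and assume $h_{\min}\ge e^{-1/h}$. If also $u\in W^{1,1}((0,T);H^{p+1}(\Omega))$, then $\|u(t)-u_h(t)\|\le Ch^{p+1}$ by the classical estimate \cite{Wheeler,Thomee}. Hence
\[
\max_n\|u(t_n)-U_2^{(n)}\|_{L^2(\Omega_0)}\le C\big(k^{2(q+1)}+h^{p+1}\big),
\]
with no relation between $k$ and $h$.
\end{remark}

\section{Final remarks}
The CFL condition in the quasi-optimality theory of \cite{LM} plays no role in nodal superconvergence. What limits the global order is the compatibility of the solution with the boundary condition. Theorem~\ref{thm:order} says exactly which conditions a smooth solution must satisfy, and Theorem~\ref{thm:interior} shows that their failure does not reduce the order in the interior.

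We have found the best constant only for symmetric forms, and the exact reduced orders only for the temporal semidiscretization of the Dirichlet problem. All our arguments use that $A$ is independent of time, and time-dependent forms are not covered.

\end{document}
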